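\documentclass[11pt,letterpaper,reqno,oneside]{amsbook}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pretr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Meff}{SmMot^{\mathrm{eff}}_{gm}(S)}
\newcommand{\Mgm}{SmMot_{gm}(S)}

\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
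\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Tensor Structure on Smooth Motives\\ via Idempotent Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine built a triangulated category of smooth motives over a regular scheme $S$
from cubical complexes of finite correspondences and the Godement resolution.
Banerjee gave it a tensor product with integral coefficients for $S$ semi-local
over a field of characteristic zero. We give a short proof of his theorem. Levine's
morphisms from $X$ to $Y$ are the maps $B\otimes X\to Y$ for one fixed complex
$B$, and two explicit contracting homotopies show that $B\otimes B\simeq B$.
Smooth motives are therefore complexes, and their product is the ordinary tensor
product of complexes, with unit $B$. The proof uses no moving lemma and applies
to every regular noetherian base of finite dimension.
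\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

Bondarko (in \cite{Bon}) described motives over a field by a DG category whose
Hom complexes are cubical complexes of finite correspondences between smooth
projective varieties. Levine (in \cite{Lev}) carried this over to a regular base
$S$, sheafifying the Hom complexes by means of the Godement resolution. He
obtained the triangulated categories $\Meff$ and $\Mgm$ of smooth motives. The
external product of cubical correspondences respects composition only up to a
permutation of coordinates, and so his tensor product needs rational
coefficients.

Banerjee (in \cite{Ban}) constructed an integral tensor product for $S$
semi-local over a field of characteristic zero. Following Beilinson and
Vologodsky (\cite{BV}), he works with pseudo-tensor structures. He defines one on
an enlarged DG category $dg_eCor_S$, proves it representable by two homotopy
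invariance theorems, extends it by hand to twisted complexes, and checks the
tensor axioms. The hypothesis on $S$ lets him discard the Godement resolution,
using results of Levine and Friedlander--Voevodsky. He asks in
\cite[\S3.2]{Ban} whether it can be removed.

Two other approaches are available from the literature. One is to use Levine's
embedding of $\Mgm$ into the Cisinski--D\'eglise category, for $S$ essentially
smooth over a field; this rests on a moving lemma for cycles. The other is to view
the Suslin complex as a localization functor on a derived category of presheaves
or sheaves (see \cite{BV} and \cite[Appendix B]{KMSY}) and pass to a Verdier
quotient; the Godement resolution then still has to be dealt with. The argument
below needs neither moving lemmas nor localization theory. It proves

\begin{thmintro}\label{int}
Let $S$ be a regular noetherian scheme of finite Krull dimension. Then $\Meff$
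and $\Mgm$, with integral coefficients, are tensor triangulated categories, for a
tensor product that extends the product of smooth projective $S$-schemes.
\end{thmintro}

The precise statements are Theorems~\ref{thm:A} and~\ref{thm:B} and
Corollary~\ref{cor:L}. They contain \cite[Theorem~1, Theorem~3.1.1,
Corollary~3.1.2]{Ban}, including the pseudo-tensor structure at the DG level, and
they answer the question above. From \cite{Ban} and \cite{Lev} we use only
definitions.

The proof has two steps.
\begin{itemize}
\item Let $B$ be a DG coalgebra with $B\otimes B\simeq B$. The DG category with
Hom complexes $\HOM(B\otimes X,Y)$ embeds into complexes by $X\mapsto B\otimes X$,
and the triangulated category it generates is closed under $\otimes$.
\item The cubical construction has this form for a coalgebra $A$, and the Godement
resolution has this form for a coalgebra $Z$. Levine's category is the case
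$B=A\otimes Z$.
\end{itemize}

The formal ingredients are known. Idempotent coalgebras are studied by Boyarchenko
and Drinfeld (\cite{BD}). The closest work is Hogancamp's (\cite{Hog}):
Proposition~\ref{prop:A} and its proof are dual to a case of his main theorem, and
the quasi-isomorphism of Proposition~\ref{prop:key}(2) is pointed out, in his
setting, in \cite[\S1.2]{Hog}. The complex $Z$ is the one behind the
Eilenberg--Zilber operad of Hinich and Schechtman (\cite{HS}). The idea of putting
cubes in the target as well as the source is Banerjee's. Our contribution is to
recognize both of Levine's constructions as instances of the first step. We also
give an explicit homotopy, defined over $\ZZ$, for the symmetry condition needed
to invert the Lefschetz motive.

Chapter~1 recalls the categories involved. Chapter~2 carries out the two steps, and
Chapter~3 deduces Theorem~\ref{int}.

\chapter{DG categories of motives}

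\section{Preliminaries}\label{sec:prelim}

A \emph{tensor category} is a pre-additive symmetric monoidal category with
bi-additive product. A \emph{tensor functor} is additive and strong symmetric
monoidal. We write $\one$ for the unit object and $1$ for identity maps. Sign
conventions vary in the sources (see \cite[\S1.4]{Ban}); we follow the Koszul
rule.

For a tensor category $\mc C$, let $\widehat{\mc C}$ be the tensor category
obtained by adjoining formal countable direct sums, with
$\Hom(\bigoplus_iX_i,\bigoplus_jY_j)=\prod_i\bigoplus_j\Hom(X_i,Y_j)$, and then
images of idempotents. Complexes in $\widehat{\mc C}$, with the usual Hom
complexes $\HOM(M,N)$ and the usual tensor product, form a DG tensor category
$C(\widehat{\mc C})$. Its homotopy category $K(\widehat{\mc C})$ is tensor
triangulated.

For a DG category $\mc D$, let $\mc D^{\pt}$ be its pretriangulated hull, that is,
the closure of the representable modules under shifts and cones. Put
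$K^b(\mc D)=H^0\mc D^{\pt}$. Every DG functor
$\Phi:\mc D\to C(\widehat{\mc C})$ extends to $\mc D^{\pt}$, uniquely up to
isomorphism (\cite[1.5.4]{BV}). If $\Phi$ is an isomorphism, or a
quasi-isomorphism, on Hom complexes, then so is the extension, by the five lemma.
In either case $\Phi$ identifies $K^b(\mc D)$ with the strictly full triangulated
subcategory of $K(\widehat{\mc C})$ generated by the objects $\Phi(X)$.

\section{Cubical DG categories}\label{sec:cubes}

Fix $S$ as in Theorem~\ref{int}. Let $Cor_S$ be the tensor category of smooth
$S$-schemes and finite correspondences, and $PrCor_S$ its full subcategory of
smooth projective $S$-schemes. Affine spaces and products are taken over $S$.

Let $p:\A^1\to\one$ be the projection and $i_0,i_1:\one\to\A^1$ the sections $0$
and $1$. In $\widehat{Cor}_S$ we have $\A^1=\one\oplus J$, where $J=\ker p$ is the
image of $1-i_0p$. Put $u=i_1-i_0:\one\to J$, and let
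$u_i:J^{\otimes n}\to J^{\otimes(n+1)}$ insert $u$ in the $i$th place. Define a
complex $A$ by
\begin{equation}\label{eq:A}
A^n=J^{\otimes n}\quad(n\ge0),\qquad
d_A=\sum_{i=1}^{n+1}(-1)^iu_i:A^n\to A^{n+1}.
\end{equation}

In the DG category $dgCor_S$, a morphism $X\to Y$ of degree $-n$ is a
correspondence $\A^n\times X\to Y$ modulo degenerate ones, which are sums of
correspondences each independent of some coordinate. Expanding
$\A^n=(\one\oplus J)^{\otimes n}$, we see that the degenerate correspondences are
exactly those that vanish on $J^{\otimes n}\otimes X$. So a morphism of degree
$-n$ is a map $f:A^n\otimes X\to Y$. The cubical differential, and the composition
with $g:A^m\otimes Y\to Y'$, are
\begin{equation}\label{eq:dg}
df=f\circ(d_A\otimes1),\qquad g\cdot f=g\circ(1_{A^m}\otimes f).
\end{equation}

In the extended category $dg_eCor_S$ (\cite[\S1.3.3]{Ban}), a morphism of degree
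$r$ is a family of correspondences $\A^n\times X\to\A^{n+r}\times Y$, modulo
degenerate ones, which are killed by all the projections
$\A^{n+r}\to\A^{n+r-1}$. This is the same as a family of maps
$A^n\otimes X\to A^{n+r}\otimes Y$. Families are composed termwise, and the
differential is the graded commutator with $d_A$. In other words,
\begin{equation}\label{eq:dge}
\HOM_{dg_eCor_S}(X,Y)=\HOM(A\otimes X,A\otimes Y).
\end{equation}

\section{Sheafification and smooth motives}\label{sec:sheaf}

For a Zariski presheaf $\mc F$ of abelian groups on $S$, put
$T\mc F(U)=\prod_{x\in U}\mc F_x$. The cosimplicial Godement resolution is
$G^p\mc F=T^{p+1}\mc F$. We recall its standard properties (\cite{God}). Each
functor $\mc F\mapsto G^p\mc F(S)$ is exact. The complex $G^\bullet\mc F(S)$, with
differential $\delta$ the alternating sum of the cofaces, computes the cohomology
of the sheaf associated to $\mc F$. Multiplying germs gives cosimplicial maps
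$G^p\mc F\otimes G^p\mc F'\to G^p(\mc F\otimes\mc F')$ which are associative,
commutative and unital. Consequently, for each $p$, the groups
\[
\mc G^p(X,Y):=G^p\big(U\mapsto Cor_U(X_U,Y_U)\big)(S)
\]
are the morphisms of a tensor category $\mc G^p$ with the same objects as $Cor_S$.
The cosimplicial operators and the augmentations $Cor_S\to\mc G^p$ are tensor
functors that fix the objects.

Write $\mc R_S$ for the DG category $R\Gamma(S,\underline{dgPrCor}_S)$ of
\cite[\S1.4]{Ban}. Its objects are the smooth projective $S$-schemes. Its Hom
complex is the total complex of the groups $\mc G^p(A^n\otimes X,Y)$, placed in
degree $p-n$, with differential $d+(-1)^n\delta$. Elements
$g\in\mc G^p(A^m\otimes Y,Y')$ and $f\in\mc G^q(A^n\otimes X,Y)$ are composed by
the Alexander--Whitney rule
\begin{equation}\label{eq:AW}
(g,f)\longmapsto(-1)^{np}\,(\mathrm{fr}_*g)\cdot(\mathrm{bk}_*f).
\end{equation}
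Here $\mathrm{fr}:[p]\to[p+q]$ and $\mathrm{bk}:[q]\to[p+q]$ are the front and
back faces, and the dot is the product \eqref{eq:dg}, formed in $\mc G^{p+q}$. The
augmentation gives a DG functor $dgPrCor_S\to\mc R_S$.

\begin{dfn}
$\Meff$ is the idempotent completion of $K^b(\mc R_S)$. The category $PrCor_S$
acts on $\mc R_S$ by the product of correspondences, and hence acts on $\Meff$.
Let $\LL$ be the summand of $\PP^1$ given by the projector $e=1-[\infty]$, where
$[a]$ denotes the constant map with value $a$. Inverting the functor
$-\otimes\LL$ on $\Meff$ gives $\Mgm$.
\end{dfn}

We form the total complex above with products. The following standard fact shows
that direct sums give a quasi-equivalent DG category, and so the same $\Meff$. It
has no other role in the proof.

\begin{lem}
For a complex of presheaves $\mc F$ in degrees $\le0$, the inclusion of the sum
total complex of $G^\bullet\mc F(S)$ into the product total complex is a
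quasi-isomorphism.
\end{lem}

\begin{proof}
Both constructions are exact, and they agree on the bounded subcomplexes
$\mc F^{>-m}$. Dividing by these and letting $m$ grow, it suffices to show the
following: if $\mc F$ lies in degrees $\le-m$, then neither total complex has
cohomology in degrees $r>\dim S-m$. We use Grothendieck's theorem that
$H^p(S,-)=0$ for $p>\dim S$. It gives the claim for bounded $\mc F$, and then for
the sum total complex by passing to the union.

In the product total complex, take a cocycle of degree $r$ that vanishes in
Godement degrees $<p$. Its $p$th component defines a class in
$H^p(S,\mc H^{r-p}\mc F)$, where $\mc H^*\mc F$ are the cohomology sheaves. This
group is zero, since $p>\dim S$ or $r-p>-m$. We may therefore subtract the
coboundary of an element lying in Godement degrees $p-1$ and $p$ to make the
cocycle vanish in Godement degrees $\le p$. The sum of these corrections over all
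$p$ exists in the product.
\end{proof}

\chapter{Idempotent coalgebras}

\section{Tensor structure from an idempotent coalgebra}

Let $\mc C$ be a tensor category and put $K=K(\widehat{\mc C})$.

\begin{dfn}
A \emph{coalgebra} is a complex $B\in C(\widehat{\mc C})$ with chain maps
$\Delta:B\to B\otimes B$ and $\eps:B\to\one$ that are strictly co-associative and
co-unital. It is \emph{idempotent} if $\Delta$ is a homotopy equivalence.
\end{dfn}

We do not assume co-commutativity. Both $\eps\otimes1$ and $1\otimes\eps$ are left
inverse to $\Delta$. So $B$ is idempotent as soon as one of them is a homotopy
equivalence, and then
\begin{equation}\label{eq:eps}
\eps\otimes1=\Delta^{-1}=1\otimes\eps:B\otimes B\to B\qquad\text{in }K.
\end{equation}
The tensor product of two idempotent coalgebras is an idempotent coalgebra.

Let $\mc O$ be a full tensor subcategory of $\mc C$. The \emph{co-Kleisli}
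DG category $\mc O_B$ has the objects of $\mc O$, the Hom complexes
$\HOM(B\otimes X,Y)$, the identities $\eps\otimes1$, and the composition
\[
g\cdot f=g\circ\Phi(f),\qquad\text{where}\quad
\Phi(f)=(1_B\otimes f)\circ(\Delta\otimes1_X):B\otimes X\to B\otimes Y.
\]
The coalgebra axioms give $\Phi(g\cdot f)=\Phi(g)\Phi(f)$ and
$\Phi(\eps\otimes1)=1$. Thus we have a DG functor
\[
\Phi=\Phi_B:\mc O_B\to C(\widehat{\mc C}),\qquad X\mapsto B\otimes X.
\]

\begin{rem}\label{rem:signs}
A morphism of degree $-n$ in $\mc O_B$ is a map $f:B^n\otimes X\to Y$. The Koszul
rule puts the sign $(-1)^{n-1}$ into $df$, and the sign $(-1)^{mn}$ into
$g\cdot f$ when $g$ has degree $-m$. Multiplying the morphisms of degree $-n$ by
$(-1)^{n(n-1)/2}$, for all $n\in\ZZ$, removes both signs. The formulas become
\[
df=f\circ(d_B\otimes1),\qquad
g\cdot f=g\circ(1_{B^m}\otimes f)\circ(\Delta_{m,n}\otimes1),
\]
where $\Delta_{m,n}:B^{m+n}\to B^m\otimes B^n$ is the component of $\Delta$.
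\end{rem}

\begin{prop}\label{prop:key}
Let $B$ be an idempotent coalgebra. Let $K_B\subset K$ be the full subcategory of
those $M$ for which $\eps\otimes1:B\otimes M\to M$ is invertible.
\begin{enumerate}
\item The tensor product of complexes makes $K_B$ a tensor triangulated category
with unit $B$, and $B\otimes-:K\to K_B$ is an exact tensor functor.
\item $\Phi$ is a quasi-isomorphism on Hom complexes.
\item $\Phi$ identifies $K^b(\mc O_B)$ with a full triangulated subcategory of
$K_B$ that contains $B$ and is closed under $\otimes$. In particular
$K^b(\mc O_B)$ is tensor triangulated, and $\mc O\to K^b(\mc O_B)$ is a tensor
functor.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $K_B$ is the kernel of the exact functor $\Cone(\eps)\otimes-$. It is
therefore a triangulated tensor ideal of $K$, and it contains $B$. It inherits
from $K$ the associativity and commutativity constraints and their compatibility
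with shifts and triangles. The maps $\eps\otimes1$ and $1\otimes\eps$ are unit
constraints; the triangle axiom for $B$ follows by naturality from that for
$\one$.

By \eqref{eq:eps}, the $k$ maps $B^{\otimes k}\to B$ that apply $\eps$ to all
factors but one are one and the same isomorphism in $K$. For $k=2$ this gives
natural isomorphisms $(B\otimes M)\otimes(B\otimes N)\to B\otimes M\otimes N$
compatible with the symmetry and the units. The case $k=3$ shows that they are
associative.

(2) Composition with $\eps\otimes1_Y$ is a chain map
\[
\eps_*:\HOM(B\otimes X,B\otimes Y)\to\HOM(B\otimes X,Y)
\]
with $\eps_*\Phi=1$. Conversely, let $g:B\otimes X\to B\otimes Y$ be closed, of
any degree. Writing $\sim$ for homotopy, \eqref{eq:eps} gives
\begin{align*}
\Phi(\eps_*g)&=(1\otimes\eps\otimes1)(1\otimes g)(\Delta\otimes1)\\
&\sim(\eps\otimes1\otimes1)(1\otimes g)(\Delta\otimes1)
=g\,(\eps\otimes1\otimes1)(\Delta\otimes1)=g.
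\end{align*}

(3) By (2) and \S\ref{sec:prelim}, $\Phi$ identifies $K^b(\mc O_B)$ with the
triangulated subcategory of $K_B$ generated by the $B\otimes X$, $X\in\mc O$. By
(1), these generators include the unit, and a product of two generators is
isomorphic to a generator. Since $\otimes$ is exact in each variable, the
subcategory is closed under $\otimes$. The functor from $\mc O$ is the restriction
of $B\otimes-$.
\end{proof}

We will check idempotence with the following lemma.

\begin{lem}\label{lem:col}
Let $M$ and $N$ be complexes, both bounded below or both bounded above. If
$M^p\otimes N$ is contractible for every $p$, then $M\otimes N$ is contractible.
\end{lem}

\begin{proof}
Write the differential as $d=d'+d''$, with $d'$ coming from $M$ and $d''$ from
$N$. The given contractions provide a map $h$ of degree $-1$, preserving $p$, with
$d''h+hd''=1$. Then $dh+hd=1+\nu$, where $\nu=d'h+hd'$ raises $p$ by one. Only
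finitely many $p$ occur in each total degree, so $\nu$ is nilpotent in each
degree. Hence $1+\nu$ is a null-homotopic automorphism.
\end{proof}

\section{The coalgebra of cubes}

Let $\eps:A\to A^0=\one$ be the projection, and let $\Delta_{m,n}$ be the identity
map $J^{\otimes(m+n)}\to J^{\otimes m}\otimes J^{\otimes n}$. Splitting the sum in
\eqref{eq:A} into $i\le m$ and $i>m$ shows that $\Delta$ is a chain map, so $A$ is
a coalgebra. Comparing \eqref{eq:dg} with Remark~\ref{rem:signs}, we find
\begin{equation}\label{eq:idA}
dgCor_S\cong(Cor_S)_A,\qquad dgPrCor_S\cong(PrCor_S)_A.
\end{equation}

\begin{prop}\label{prop:A}
The coalgebra $A$ is idempotent.
\end{prop}

\begin{proof}
The multiplication $\mu:\A^1\times\A^1\to\A^1$ satisfies $p\mu=p\otimes p$, so it
maps $J\otimes J$ to $J$. We have $\mu(1\otimes u)=1-i_0p$, which is the identity
on $J$. Define
\[
h=-\mu\otimes1:J\otimes A^n\to J\otimes A^{n-1}\quad(n\ge1),
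\]
and $h=0$ for $n=0$. Then $h(1\otimes u_1)=-1$, and
$h(1\otimes u_i)=(1\otimes u_{i-1})h$ for $i\ge2$. Hence $hd+dh=1$, and
$J\otimes A$ is contractible. So is $A^p\otimes A$ for each $p\ge1$. By
Lemma~\ref{lem:col}, $A^{\ge1}\otimes A$ is contractible. This complex is the
kernel of the termwise split surjection $\eps\otimes1:A\otimes A\to A$, which is
therefore a homotopy equivalence.
\end{proof}

\section{The coalgebra of simplices}

Let $\mc V$ be the category of cosimplicial abelian groups that are free of finite
rank at each level. The levelwise product makes it a tensor category, with unit
the constant object $\ZZ$. Let $Z_p\in\mc V$ have as basis at level $n$ the
monotone maps $[p]\to[n]$, written as tuples $(v_0,\dots,v_p)$. Let $Z$ be the
complex with $Z_p$ in degree $-p$ and the usual boundary $\partial$. At level $n$
it is the unnormalized chain complex of the $n$-simplex. It is a coalgebra, with
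the augmentation $\eps:Z_0\to\ZZ$ and the Alexander--Whitney diagonal
\[
\Delta(v_0,\dots,v_p)=\sum_{i=0}^p(v_0,\dots,v_i)\otimes(v_i,\dots,v_p).
\]

\begin{prop}\label{prop:Z}
The coalgebra $Z$ is idempotent.
\end{prop}

\begin{proof}
Let $\tilde Z=(\cdots\to Z_1\to Z_0\to\ZZ)$ be the augmented complex, with $\ZZ$
spanned by the empty tuple. Up to a shift, $Z\otimes\tilde Z$ is the cone of
$1\otimes\eps$. By Lemma~\ref{lem:col} it suffices to contract each
$Z_p\otimes\tilde Z$.

We use that a simplex contracts naturally onto any chosen vertex $v\in[n]$. Let
$c,m:[n]\to[n]$ be the maps $c(a)=v$ and $m(a)=\max(a,v)$. For $f=\id$ and for
$f=c$ we have $f\le m$, so the prism operator
\[
\pi_f(v_0,\dots,v_q)=\sum_{i=0}^q(-1)^i(fv_0,\dots,fv_i,mv_i,\dots,mv_q)
\]
is defined and satisfies $\partial\pi_f+\pi_f\partial=m_*-f_*$. Let
$\kappa(v_0,\dots,v_q)=(v,\dots,v)$, with $q+2$ entries, for $q\ge-1$. Then
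$\partial\kappa+\kappa\partial=c_*$. So $h_v=\kappa+\pi_c-\pi_{\id}$ contracts
$\tilde Z$ at level $n$.

A monotone map $\alpha:[n]\to[n']$ preserves maxima, so
$\alpha_*h_v=h_{\alpha(v)}\alpha_*$. Therefore
$\sigma\otimes z\mapsto\sigma\otimes h_{\sigma(0)}(z)$, for
$\sigma:[p]\to[n]$, is a cosimplicial map. It contracts $Z_p\otimes\tilde Z$.
\end{proof}

To form $A\otimes Z$ we need a tensor category that receives both $Cor_S$ and
$\mc V$. Let $\mc A$ have as objects the pairs $(P,X)$ with $P\in\mc V$ and
$X\in Cor_S$, and put
\begin{gather*}
\Hom_{\mc A}\big((P,X),(Q,Y)\big)
=\{\text{cosimplicial maps }P\to Q\otimes\mc G^\bullet(X,Y)\},\\
(P,X)\otimes(Q,Y)=(P\otimes Q,X\times Y).
\end{gather*}
Thus a morphism consists of a matrix with entries in $\mc G^n(X,Y)$ for each $n$,
compatibly with the cosimplicial operators. Morphisms are composed and tensored
level by level, as matrices. The constraints are those of $\mc V$ and $Cor_S$. The
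axioms of a tensor category can be checked on each level, where they hold because
$\mc G^n$ is a tensor category. We have tensor functors $P\mapsto(P,S)$ and
$X\mapsto(\ZZ,X)$ from $\mc V$ and $Cor_S$ to $\mc A$, which we omit from the
notation.

\begin{prop}\label{prop:B}
$B=A\otimes Z$ is an idempotent coalgebra in $C(\widehat{\mc A})$. If
$\mc O\subset\mc A$ is the full subcategory of smooth projective $S$-schemes, then
$\mc R_S\cong\mc O_B$.
\end{prop}

\begin{proof}
The first claim follows from Propositions~\ref{prop:A} and~\ref{prop:Z}. By
Yoneda's lemma, evaluation at $\id_{[p]}$ gives
$\Hom_{\mc A}(Z_p\otimes X,Y)=\mc G^p(X,Y)$. Hence
\[
\HOM(B\otimes X,Y)^r=\prod_{p-n=r}\mc G^p(A^n\otimes X,Y).
\]
We apply Remark~\ref{rem:signs}. Composition with $\partial$ corresponds to
$\delta$, so composition with $d_B$ is $d+(-1)^n\delta$. The component
$Z_{p+q}\to Z_p\otimes Z_q$ of $\Delta$ sends $\id_{[p+q]}$ to
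$\mathrm{fr}\otimes\mathrm{bk}$. In the component
\[
A^{m+n}\otimes Z_{p+q}\to(A^m\otimes Z_p)\otimes(A^n\otimes Z_q)
\]
of the diagonal of $B$, moving $A^n$ past $Z_p$ contributes the sign $(-1)^{np}$.
So the composition law of $\mc O_B$ is \eqref{eq:AW}.
\end{proof}

\chapter{Tensor structure on smooth motives}

\section{Main theorem}

We recall the terminology of \cite[\S2.1]{Ban}. A \emph{pseudo-tensor structure}
on a DG category consists of complexes $P_I(\{E_i\}_{i\in I},F)$, for finite
non-empty sets $I$, with associative and unital substitution maps. It is
\emph{representable} if each module $P_I(\{E_i\},-)$ is quasi-isomorphic to
$\HOM(\bigotimes_iE_i,-)$ for some object $\bigotimes_iE_i$. Substitution then
gives regrouping maps between iterated products in the homotopy category. When
these are invertible, they are the constraints of the induced tensor product.

\begin{thm}\label{thm:A}
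The triangulated categories $K^b(dgCor_S)$ and $K^b(dg_eCor_S)$ are equivalent,
and they are tensor triangulated. Their tensor product is induced by a
representable pseudo-tensor structure on $dg_eCor_S^{\pt}$.
\end{thm}

\begin{proof}
By \eqref{eq:idA} and Proposition~\ref{prop:A}, we may apply
Proposition~\ref{prop:key} to $dgCor_S$, with $B=A$. In view of \eqref{eq:dge},
part (2) says that $\Phi:dgCor_S\to dg_eCor_S$ is a quasi-equivalence. Part (3)
gives the tensor triangulated structure.

By \eqref{eq:dge} and \S\ref{sec:prelim}, $X\mapsto A\otimes X$ extends to a DG
functor $E\mapsto|E|$ from $dg_eCor_S^{\pt}$ to $C(\widehat{Cor}_S)$ that is an
isomorphism on Hom complexes. Put
\[
P_I(\{E_i\},F)=\HOM\Big(\bigotimes_{i\in I}|E_i|,\,|F|\Big),\qquad
f(g_i)=f\circ\bigotimes_{i\in I}g_i.
\]
This is a pseudo-tensor structure, because complexes form a DG tensor category. By
Proposition~\ref{prop:key}(3) we can choose an object $\bigotimes_iE_i$ and a
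homotopy equivalence $\bigotimes_i|E_i|\to|\bigotimes_iE_i|$, taking the identity
when $I$ has one element. Composition with it is a quasi-isomorphism of modules
$\HOM(\bigotimes_iE_i,-)\to P_I(\{E_i\},-)$. Under these equivalences the
regrouping maps become the constraints of $K(\widehat{Cor}_S)$. So they are
invertible, and the induced product is the one just constructed.
\end{proof}

\begin{rem}
Written out in components, and up to sign conventions, $P_I$ is the pseudo-tensor
structure defined in \cite[\S\S2.2, 2.4]{Ban}.
\end{rem}

\begin{thm}\label{thm:B}
$\Meff$ is a tensor triangulated category. The subcategory $K^b(dgPrCor_S)$ of
$K^b(dgCor_S)$ is a tensor subcategory, and the canonical functors
\[
PrCor_S\to K^b(dgPrCor_S)\to\Meff
\]
are tensor functors. For $Y\in PrCor_S$, the action of $Y$ on $\Meff$ is
isomorphic, naturally in $Y$, to tensoring with the image of $Y$.
\end{thm}

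\begin{proof}
By Propositions~\ref{prop:B} and~\ref{prop:key}, $K^b(\mc R_S)$ is tensor
triangulated. The product extends to the idempotent completion by
$(M,a)\otimes(N,b)=(M\otimes N,a\otimes b)$. It remains exact, because the
distinguished triangles of the completion are the direct summands of distinguished
triangles (\cite{BS}). This proves the first statement.

Proposition~\ref{prop:key}(3), applied to $A$ and $PrCor_S$, gives the claims
about the subcategory and the first functor. The augmentation
$dgPrCor_S\to\mc R_S$ is composition with $1\otimes\eps:A\otimes Z\to A$. By the
co-unit axiom for $Z$, its composite with $\Phi_B$ is the DG functor
$Z\otimes\Phi_A(-)$, up to the symmetry $A\otimes Z\cong Z\otimes A$. So the
second functor is induced by
\[
K(\widehat{Cor}_S)\to K(\widehat{\mc A})\xrightarrow{\,Z\otimes-\,}K_Z.
\]
This is a tensor functor by Proposition~\ref{prop:key}(1). It carries $A$ with its
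co-unit to $B$ with its map to $Z$, so its restriction preserves the units.

Finally, $\Phi_B(f\otimes g)=\Phi_B(f)\otimes g$ for every morphism $g$ of
$PrCor_S$. So $Y$ acts on complexes by $M\mapsto M\otimes Y$, and
$M\otimes Y\cong M\otimes(B\otimes Y)$ for $M\in K_B$.
\end{proof}

\section{Inverting the Lefschetz motive}

We use Voevodsky's criterion (\cite[Theorem~4.3]{Voe}, \cite[Appendix~8A]{MVW}).
Let $L$ be an object of a tensor triangulated category $\mc T$ such that the
cyclic permutation of $L^{\otimes3}$ is the identity. Then the category obtained
by inverting $-\otimes L$ is tensor triangulated, and the functor from $\mc T$ to
it is an exact tensor functor.

The next lemma verifies the hypothesis. Over a field it is well known, through the
comparison with Chow motives. We give a direct proof valid over any $S$.

\begin{lem}\label{lem:L}
The symmetry of $\LL\otimes\LL$ is the identity in $\Meff$.
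\end{lem}

\begin{proof}
Write $\sim$ for equality in $H^0dgPrCor_S$, that is, for $\A^1$-homotopy of
correspondences. Let $X=\PP^1\times\PP^1$, let $\tau$ exchange its factors, and
put $E=e\otimes e$. By Theorem~\ref{thm:B} it suffices to show that
$E\tau E\sim E$. We use that a closed subscheme of $X'\times Y$ which is finite
and flat over $X'$ defines a correspondence $X'\to Y$, compatibly with base change
in $X'$.

\emph{Step 1: divisors.} This step is the usual computation of Suslin homology by
Picard groups. Let $s(w)=\sum_{i=0}^bs_iw^i$, where the $s_i$ are sections
generating a line bundle $L$ on $X$. Regard $s$ as a binary form of degree $b$.
Its divisor in $X\times\PP^1$ is finite and flat over $X$, and gives a
correspondence $D(s):X\to\PP^1$. We claim that, up to homotopy, $eD(s)$ depends
only on $L$. Let $s'$ be another such form, of degree $b'$. The coefficients of
$(1-t)s(w)+tw^{b+1}s'(w)$ generate $L$ on $\A^1\times X$, so
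\[
D(s)+(b'+1)[\infty]\sim D(s')+(b+1)[0].
\]
The claim follows, since $[0]\sim[1]\sim[\infty]$ and $e[\infty]=0$.

\emph{Step 2: a homotopy.} Take coordinates $(t;x,y;z,w)$ on
$\A^1\times X\times X$, and put
\[
g_0=z^2w^2+zw+1,\qquad g_1=z^2-w^2+1.
\]
Let $W$ be the zero scheme of
\[
f=(1-t)z+tw-x\qquad\text{and}\qquad g=g_0+yg_1,
\]
regarded as forms of multidegree $(1,0,1,1)$ and $(0,1,2,2)$ in $(x,y,z,w)$. Fix a
geometric point $(t,x,y)$. Each component of the curve $f=0$ is of one of the
following types, and on each of them $g_0$ and $g_1$ are linearly independent.
\begin{itemize}
\item A line $z=c$ with $c\ne\infty$. The restrictions are $c^2w^2+cw+1$ and
$c^2+1-w^2$. If $c\neq0$, both are non-zero and only the first has a linear term.
If $c=0$, they are $1$ and $1-w^2$. The same argument applies to a line $w=c$.
\item The line $z=\infty$ or $w=\infty$. The restrictions are $w^2$ and $1$, or
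$z^2$ and $-1$.
\item The closure of an affine line through $(x,x)$ on which neither $z$ nor $w$
is constant. There $g_0$ has degree $4$, while $g_1$ has degree at most $2$ and
takes the value $1$ at $(x,x)$.
\end{itemize}
So $f$ and $g$ have no common component in any fibre. Thus $W$ is proper and
quasi-finite over $\A^1\times X$, and is cut out by a regular sequence in each
fibre. It is therefore finite and flat, and its restrictions to $t=0,1$ are
correspondences $W_0\sim W_1:X\to X$.

\emph{Step 3: the two ends.} Denote the projections $X\to\PP^1$ by $x$ and $y$.
For correspondences $\alpha,\beta:X\to\PP^1$, put
$\langle\alpha,\beta\rangle=(\alpha\otimes\beta)\circ\mathrm{diag}_X$. Then
$\langle x,y\rangle=1$, $\langle y,x\rangle=\tau$ and
$E\langle\alpha,\beta\rangle=\langle e\alpha,e\beta\rangle$. Also
$\langle x,x\rangle E=0$, because $\langle x,x\rangle$ factors through $x$ and
$xE=0$.

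At $t=0$ the divisor of $f$ is $\{z=x\}+\{w=\infty\}$. The part of $W_0$ lying on
$w=\infty$ is killed by composing with $E$. So $EW_0=E\langle x,D(s)\rangle$, where
$s=g|_{z=x}$. By Step~2 the coefficients of $s$ generate $\mc O_X(2,1)$. So do
those of $(w-x)^2(w-y)$, and Step~1 gives $eD(s)\sim e(2x+y)$. Hence
\[
EW_0E\sim E\big(2\langle x,x\rangle+\langle x,y\rangle\big)E=E.
\]
At $t=1$ the divisor of $f$ is $\{w=x\}+\{z=\infty\}$, and in the same way
\[
EW_1E\sim E\big(2\langle x,x\rangle+\langle y,x\rangle\big)E=E\tau E.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:L}
$\Mgm$ is a tensor triangulated category, and $\Meff\to\Mgm$ is an exact tensor
functor.
\end{cor}

\begin{proof}
By the last statement of Theorem~\ref{thm:B}, the functor that is inverted is the
tensor product with the object $\LL$ of $\Meff$. By Lemma~\ref{lem:L}, every
permutation of $\LL^{\otimes3}$ is the identity. Now apply Voevodsky's criterion.
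\end{proof}

This completes the proof of Theorem~\ref{int}.

\section{Future directions}

For $S$ semi-local and essentially smooth over a field of characteristic zero,
Banerjee goes on to compare his product with Levine's rational one
(\cite[\S3.1]{Ban}). He also shows that Levine's functor $\rho_S$ to the
Cisinski--D\'eglise category is a tensor functor (\cite{Ban2}). We have not
revisited these comparisons. With Theorem~\ref{int}, both can be posed over a base
that is not semi-local, and it would be useful to settle them there.

\end{document}
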